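\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cone}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title[Unimodal laws with the same MMSE]{Infinite-Dimensional Families of Unimodal Laws with the Same Minimum Mean-Square Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

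\begin{abstract}
The MMSE conjecture of Guo, Wu, Shamai and Verd\'u asserted that a law on the real line is determined, up to translation and reflection, by its minimum mean-square error in Gaussian noise. It was recently disproved by a pair of purely atomic laws. This leaves the possibility that the conjecture holds locally, or for laws of regular shape. We show that both statements fail. There is an infinite-dimensional real-analytic family of unimodal, real-analytic densities, arbitrarily close to the Gaussian, along which the MMSE is constant at every signal-to-noise ratio. Subject to finitely many conditions, an analytic perturbation of one half of a suitable law can be compensated exactly on the other half. The main idea is to continue the Fisher information to complex signal-to-noise ratios and to compute its linearization from the asymptotics of Weber's equation. At high frequency the linearization is governed by two complex zeros of the output density, and this allows us to invert it.
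\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a real random variable with law $\mu$, and let $N$ be an independent standard Gaussian. The \textit{minimum mean-square error} at signal-to-noise ratio $s>0$ is
\[
\mmse(\mu,s):=\mathbb{E}\big(X-\mathbb{E}[X\mid \sqrt{s}X+N]\big)^2 .
\]
For laws of finite variance, knowing this function is the same as knowing the mutual information of the Gaussian channel for all $s$, or the entropy along the heat flow started at $\mu$ \cite{GSV}. Guo, Wu, Shamai and Verd\'u conjectured that it determines a centered law up to reflection \cite[Conjecture 1]{GWSV}.

Ledoux \cite{Led} expressed the derivatives of the MMSE at $s=0$ through cumulants and deduced uniqueness among moment-determinate laws with non-negative cumulants. Mansanarez, Poly and Swan \cite{MPS} treated further symmetric moment-determinate laws. The Taylor series at $s=0$ has to be handled with care, since the MMSE is analytic there only for Gaussian inputs, in the setting of \cite{Zh}. The conjecture itself was disproved in \cite{Ce}. There, two purely atomic laws with the same MMSE are built by adding groups of atoms on a sequence of scales. The same paper shows that a finitely supported law is determined among compactly supported laws.

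As with other inverse problems, a pair of examples raises two further questions. The first is \textit{deformation rigidity}: is a smooth family of centered laws with constant MMSE necessarily constant? The second is whether uniqueness is restored by regularity. Smoothness of the density alone cannot restore it, because a counterexample can be convolved with a Gaussian. One may instead ask for a unimodal density with regular tails, or for an MMSE which is analytic at every $s>0$. To our knowledge both questions were open. We answer both in the negative.

\subsection{Statement of Results}
Throughout the paper, $\alpha\geq 3$ is a fixed integer and $\gamma(y):=(2\pi)^{-1/2}e^{-y^2/2}$.

\begin{theo}[Deformations with constant MMSE]\label{main}
Let $\eta>0$. There are an open ball $U$ in an infinite-dimensional real Banach space and a real-analytic map $U\to L^1(\R)$, $h\mapsto f_h$, with the following properties.
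\begin{enumerate}
\item Each $f_h$ is a positive, real-analytic, unimodal probability density with mean $0$ and variance $1$, and $\|f_h-\gamma\|_{L^1}<\eta$.
\item We have $f_h(x)\sim c_\pm|x|^{-\alpha-1}$ as $x\to\pm\infty$, with $c_\pm>0$ independent of $h$. In particular, all moments of order less than $\alpha$ are finite.
\item All the $f_h$ have the same MMSE function, and it is real-analytic on $(0,\infty)$.
\item If $h\neq h'$, then $f_h$ and $f_{h'}$ are not related by a translation or a reflection.
\end{enumerate}
\end{theo}

This follows from a more precise result, which says that, near a suitable law, the MMSE places only finitely many conditions on the negative half. To state it, we introduce some notation. Put
\[
Q(\xi):=e^{\xi}(1+e^{\xi/10})^{-10(\alpha+1)},\qquad
Q_k(\xi):=\min\big(e^{(1+k/8)\re\xi},\,e^{-(\alpha+k/8)\re\xi}\big).
\]
For $\varepsilon>0$ and functions $h,\varphi$ on $\R$, define the measure
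\[
\nu(h,\varphi):=\delta_0+\mathbf 1_{x<0}\,(2\varepsilon Q+h)(\log|x|)\frac{dx}{|x|}+\mathbf 1_{x>0}\,(\varepsilon Q+\varphi)(\log x)\frac{dx}{x}.
\]
Let $\B$ be the Banach space of holomorphic functions $h$ on $\{|\im\xi|<9\}$ such that
\[
\|h\|:=\sup|h|/Q_4<\infty,\qquad \int_\R e^{k\xi}h(\xi)\,d\xi=0\quad(k=0,\dots,\alpha).
\]
Let $\B_\R$ consist of those which are real on $\R$.

\begin{theo}[Compensation]\label{compensation}
For every sufficiently small $\varepsilon>0$ there are real-analytic maps $h\mapsto\varphi_h$ and $h\mapsto\Theta(h)\in\R^{\alpha+1}$, defined on a ball around $0$ in $\B_\R$, with the following properties. The first map takes values in the space of functions on $\R$ with norm $\sup(|\varphi|+|\varphi'|)/Q_2$, and $\varphi_0=0$. The measure $\nu(h,\varphi_h)$ is positive and unimodal, and its moments of order $0,\dots,\alpha-1$ do not depend on $h$. After normalization to mass one, its MMSE is real-analytic on $(0,\infty)$ and depends on $h$ only through $\Theta(h)$.
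\end{theo}

No such deformations exist among laws with exponential tails. This is a short consequence of Ledoux's formula.

\begin{prop}\label{rigid}
Consider a weakly continuous path of centered laws which have finite moments of all orders and the same MMSE. If one of them is determined by its moments, then the path is constant.
\end{prop}

We do not decide whether two isolated moment-determinate laws can have the same MMSE.

\subsection{Plan of the paper}
In Section \ref{complex} we continue the Fisher information to complex values of $s$. In Section \ref{symbol} we evaluate its linearization on powers of $x$. In Section \ref{inverse} we construct a right inverse modulo a space of dimension $\alpha+1$. The inverse has infinite order, and the principle that such an operator can be inverted through the reciprocal of its symbol is familiar from the work of Aoki \cite{Ao}. We prove the estimates that we need directly. Section \ref{proofs} contains the proofs of the results above, using Newton's method on shrinking strips in the manner of Kolmogorov and Moser \cite{Mo}.

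\section{The Fisher Information in the Complex Domain}\label{complex}

\subsection{The set-up}
For a finite measure $\nu$, put
\[
w_\nu(y,\zeta):=\int\gamma(y-xe^{-\zeta})\,\nu(dx),\qquad \J[w](\zeta):=\int_\R\frac{w'^2}{w}\,dy .
\]
A prime on a function of $y$ denotes $\partial_y$. We have
\begin{equation}\label{FP}
\partial_\zeta w=w''+(yw)'.
\end{equation}
If $\mu$ is a probability measure and $s=e^{-2\zeta}$, then $w_\mu$ is the density of $\sqrt sX+N$, and Brown's identity \cite{Br,GSV} reads
\begin{equation}\label{brown}
\J[w_\mu](\zeta)=1-s\mmse(\mu,s).
\end{equation}
Since $\J$ is homogeneous of degree one, we need not normalize the mass.

We write $\Sigma_\beta:=\{|\im\zeta|<\beta\}$, always with $5\leq\beta\leq 6$, and $\xi:=\re\zeta$, $\br y:=1+|y|$. Constants $C,c>0$, and those implied by $O$ and $\asymp$, depend only on $\alpha$ unless stated otherwise. Constants which may also depend on $\varepsilon$ are written $C_\varepsilon$. We always assume that $\varepsilon$ is small.

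On $\{|\im\xi|\leq15\}$ the function $Q$ is holomorphic, $|Q|\asymp Q_0$, and $Q'/Q$ and $\arg Q$ are bounded. The \textit{reference solution} $w_0:=w_{\nu(0,0)}$ is therefore holomorphic on $\C\times\Sigma_6$. It is given by
\begin{equation}\label{w0}
w_0=\gamma(y)+\int_\R t(r)\gamma(y-r)\,dr,
\end{equation}
where $t(y):=\varepsilon Q(\zeta+\log y)/y$ for $\re y>0$ and $t(y):=2t(-y)$ for $\re y<0$. Note that
\begin{equation}\label{tratio}
|t(r)|\leq C|t(y)|\max(1,|y/r|)^{\alpha+1}.
\end{equation}
The Gaussian and the tail $t$ have the same size at the \textit{edge} $R=R(\xi)$, defined as the largest root of $R\gamma(R)=\varepsilon Q_0(\xi+\log R)$. Thus $|t(R)|\asymp\gamma(R)$ and
\begin{equation}\label{Lip}
R^2\asymp\log(1/\varepsilon)+|\xi|,\qquad |R(\xi)^2-R(\xi')^2|\leq C|\xi-\xi'|.
\end{equation}
In particular $R_0:=\min R$ tends to infinity as $\varepsilon\to0$. Moreover, every fixed power of $R$ is at most $C_\varepsilon e^{|\xi|/100}$.

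\subsubsection{The region of integration}
Put $p(y):=\re y+|\im y|$ and $d(y):=\re y-|\im y|$, so that $\re y^2=pd$. With $D:=2\alpha+10$, define
\[
\A:=\{y\mid d\geq D,\ d^2p\geq R^3\}.
\]
This is a convex set with vertex $R$. We denote its upper and lower boundary arcs by $\partial^\pm\A$. The tangent to $\partial^+\A$ has argument in $[\pi/4,2\pi/5]$. On the part $p\leq4R$ this argument is at least $\pi/4+1/20$, and $\arg y<38^\circ$. On $\A$ we have
\begin{equation}\label{growth}
\re y^2-R^2\geq c\big(\min(R|y-R|,R^2)+|y-R|\big).
\end{equation}
Finally, let $\Gamma^\pm:=(-\infty,R]\cup\partial^\pm\A$.

\begin{lemma}\label{background}
For $\zeta\in\Sigma_6$ we can write $w_0=M\gamma+T_0$, where $M=1+O(\varepsilon)$ is a continuous function of $\zeta$, real for real $\zeta$, and where, for $j\leq2$:
\begin{enumerate}
\item[(a)] $|T_0^{(j)}-t^{(j)}|\leq C|y|^{-j-1}|t(y)|$ within distance $1$ of $\A\cup(-\A)$;
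\item[(b)] $|T_0^{(j)}|\leq e^{-cR(R-|\re y|)}|\gamma(y)|$ if $|\re y|\leq R-\frac12$ and $|\im y|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_0:=\exp\big(-R^2/(200(\alpha+1))\big)$ and $M:=1+\int_{|r|<r_0}t(r)dr$. Since $\int|t|\leq C\varepsilon$, the range $|r|<r_0$ in (\ref{w0}) contributes $O(r_0\br ye^{r_0|y|}|\gamma(y)|)$ to $T_0$. By (\ref{tratio}) we have $|t(r)|\leq e^{R^2/100}\gamma(R)$ for $|r|\geq r_0$, and $|t(r)|\leq R^C\gamma(R)$ for $|r|\geq1$.

In case (b), the ranges $r_0\leq|r|\leq1$ and $|r|\geq1$ thus contribute $O(e^{-R^2/4}|\gamma(y)|)$ and $O(R^C\gamma(R))$. Derivatives only cost powers of $R$, and (b) follows.

For (a), let $y$ be within distance $2$ of $\A$; the other side is treated in the same way. Then $\re y^2\geq R^2-CR+c|y|$. For $r<0$ we have $|\gamma(y-r)|\leq|\gamma(y)|e^{-r^2/2}$. Hence the whole range $r<r_0$ contributes $O(e^{-c|y|}|t(y)|)$ to $T_0$.

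In the remaining integral put $r=y-z$. Let $z$ run along the segment from $y-r_0$ to $R/2$, and then along the real axis to $-\infty$. The segment lies in the convex set $\{d\geq1,\ d^2p\geq R^3/8\}$, on which $\re z^2\geq\max(R^2/4,|z|)$. By (\ref{tratio}), the part $|z|>|y|/2$ contributes $O(e^{-c|y|}|t(y)|)$. On the part $|z|\leq|y|/2$, the integral of $\gamma$ is $1+O(e^{-c|y|})$, and
\[
t^{(j)}(y-z)=t^{(j)}(y)+O(|z||y|^{-j-1}|t(y)|).
\]
To differentiate, we keep this part of the path fixed and apply Cauchy's inequality to the exponentially small terms. This proves (a).
\end{proof}

\subsection{Admissible solutions and their zeros}
The function $\log t-\log(M\gamma)$, with the branches which are real for real $\zeta$ and $y$, is $O(1)$ at $R$ and has derivative $R+O(1)$ nearby. It therefore has a zero $y_0=y_0(\zeta)$ with $|y_0-R|\leq(K-10)/R$, for a constant $K$. This zero is continuous in $\zeta$ and real for real $\zeta$. We use the local coordinate
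\[
z:=R(y-y_0),\qquad\text{and put}\quad y_*:=y_0+2\pi i/R .
\]

\begin{definition}
Let $\D_\beta$ be the set of pairs $(y,\zeta)$ with $\zeta\in\Sigma_\beta$ such that $y$ is within distance $K/R$ of $\Gamma^+$ if $\im\zeta<0$, of $\Gamma^-$ if $\im\zeta>0$, and of $\R\cup\A$ if $\zeta$ is real. For a holomorphic solution $v$ of (\ref{FP}) on $\C\times\Sigma_\beta$, put
\[
\|v\|_\beta:=\max_{j\leq2}\ \sup_{\D_\beta}\frac{\br y^{1+j}|v^{(j)}(y,\zeta)|}{Q_2(\zeta+\log\br y)} .
\]
We call $w=w_0+v$ \textit{admissible} on $\Sigma_\beta$ if $\|v\|_\beta\leq\rho$. Here $\rho=\rho(\varepsilon)>0$ is so small that, on $\D_\beta$ and for $j\leq2$,
\[
|v^{(j)}|\leq R^{-10}\gamma(R)\quad(|y|\leq4R),\qquad |v^{(j)}|\leq\tfrac14|y|^{-j}|t(y)|\quad(|y|\geq4R).
\]
Such a $\rho$ exists because $Q_2/Q_0=e^{-|\xi|/4}$.
\end{definition}

We use three contours. The contour $C^\pm$ runs horizontally from $-\infty$ to $-y_0$, then straight to $y_0$, and then along the translate $y_0-R+\partial^\pm\A$. The contour $C_*$ agrees with $C^+$ up to $0$, runs straight to $y_*$, and then follows $y_*-R+\partial^+\A$. The \textit{inner part} of a contour is the part between $-y_0$ and $y_0$, or between $-y_0$ and $y_*$. We state estimates for $\im\zeta\leq0$, using $C^+$ and $C_*$. The case $\im\zeta\geq0$ is the mirror image.

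For admissible $w$, define
\[
W:=2\frac{w''}{w}-\Big(\frac{w'}{w}\Big)^2,\qquad W_\infty(z):=\frac{2}{1+e^z}-\frac1{(1+e^z)^2}.
\]

\begin{lemma}\label{zeros}
Let $w$ be admissible.
\begin{enumerate}
\item In the disc $|z|\leq8$, $w$ has exactly two zeros $y_\pm=y_0\pm i\pi/R+O(R^{-2})$. They are holomorphic in $\zeta\in\Sigma_\beta$, and
\[
\partial_\zeta y_\pm=O(R^{-1}),\qquad\partial_\zeta(y_+-y_-)=O(R^{-2}).
\]
The polar part of $W$ at $y_+$ is $-(y-y_+)^{-2}-(y_++O(R^{-1}))(y-y_+)^{-1}$.
\item The only zero of $w$ on or between $C^+$ and $C_*$ is $y_+$. For real $\zeta$ there is none between $C^+$ and $C^-$. On the contours, $|w|\geq c\gamma(R)$ and $w'/w=O(R)$ for $|y|\leq4R$, while $|w|\asymp|t|$ and $w'/w=O(1/|y|)$ for $|y|\geq4R$.
\item There is a constant $c_0>0$ such that, on $C^+$ and $C_*$,
\begin{align*}
W-(y^2-2)&=O\big(R^2e^{-c_0R(R-|\re y|)}\big)&&\text{on the inner part},\\
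W&=O\big(R^2e^{-c_0R|y\mp y_0|}+|y|^{-2}\big)&&\text{elsewhere, for }\pm\re y>0 .
\end{align*}
For $|z|\leq\sqrt R$, the left-hand sides equal $R^2(W_\infty-1)$ and $R^2W_\infty$ respectively, up to $O(Re^{-c_0|z|}+R^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=M\gamma+T$ with $T=T_0+v$. Up to constants, $T$ satisfies Lemma \ref{background} on $\D_\beta\cap\{|y|\leq4R\}$. For $|\re y|\leq R-\frac12$, the claims follow from part (b) of that lemma, since $W=y^2-2$ when $T=0$.

For $|\re y|\geq R-\frac12$ we have $|T|\asymp|t|$ and $T^{(j)}/T=O(|y|^{-j})$. Put $E:=T/(M\gamma)$ and $\theta:=1/(1+E)$. For $|z|\leq\sqrt R$,
\[
E=e^z\big(1+O(R^{-1})\big).
\]
Near $-y_0$ we likewise have $E=2e^{-R(y+y_0)}(1+O(R^{-1}))$. Farther from these two points, $E$ is exponentially small on the inner side. It is exponentially large on the outer side, by (\ref{growth}). This locates the zeros and shows that $\theta$ is bounded on the contours. From
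\[
\frac{w'}w=-y\theta+(1-\theta)\frac{T'}T,\qquad\frac{w''}w=(y^2-1)\theta+(1-\theta)\frac{T''}T
\]
we obtain
\[
W=y^2(2\theta-\theta^2)-2\theta+O\big(|\theta||1-\theta|+|1-\theta||y|^{-2}\big).
\]
This gives (2) and (3).

At a zero we have $M\gamma=-T$. By (\ref{FP}) and Lemma \ref{background}(a),
\[
-\partial_\zeta y_\pm=y_\pm+\frac{w''}{w'}(y_\pm)=\frac{T+yT'+T''}{yT+T'}(y_\pm)=\frac1R+\frac{t'(R)}{t(R)}+O(R^{-2}).
\]
The leading term is $O(R^{-1})$ and is the same for both signs. Finally, the residue of $W$ at a simple zero is $w''/w'$. This proves (1).
\end{proof}

\subsection{Analytic continuation}
For admissible $w$, for $\|v\|_\beta<\infty$, and for $\mp\im\zeta\geq0$, define
\[
\J[w](\zeta):=\int_{C^\pm}\frac{w'^2}w\,dy,\qquad L_wv(\zeta):=\int_{C^\pm}Wv\,dy.
\]
The contours can be kept fixed locally in $\zeta$, so these functions are holomorphic in each half of the strip and continuous up to the real axis. For real $\zeta$, both contours can be deformed to $\R$. By Morera's theorem, $\J[w]$ and $L_wv$ are holomorphic on $\Sigma_\beta$.

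Let $\HH_\beta$ be the space of holomorphic functions on $\Sigma_\beta$ with $|f|_\beta:=\sup|f|/Q_3<\infty$.

\begin{lemma}\label{quadratic}
If $w$ and $w+v$ are admissible on $\Sigma_\beta$, then
\[
\big|\J[w+v]-\J[w]+L_wv\big|_\beta\leq C_\varepsilon\|v\|_\beta^2 .
\]
\end{lemma}

\begin{proof}
After an integration by parts, the function on the left is $\int(v'-vw'/w)^2(w+v)^{-1}dy$. We use Lemma \ref{zeros}(2) and $Q_2^2/Q_0=Q_4$. The part $|y|\leq4R$ is at most $C_\varepsilon\|v\|^2_\beta R^CQ_4(\zeta)$. On the rest, the integrand is at most
\[
C_\varepsilon\|v\|_\beta^2|y|^{-3}Q_4(\zeta+\log|y|)\leq C_\varepsilon\|v\|_\beta^2|y|^{-3/2}Q_4(\zeta).
\]
Since $R^CQ_4\leq C_\varepsilon Q_3$, the lemma follows.
\end{proof}

\section{The Linearized Problem: computing the symbol}\label{symbol}

\subsection{Asymptotics of Weber's equation}
Write $b=\sigma+i\tau$. The measure $\mathbf 1_{x>0}x^{b-1}dx$ gives the solution $e^{b\zeta}G_b(y)$ of (\ref{FP}), where
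\[
G_b(y):=\int_0^\infty r^{b-1}\gamma(y-r)\,dr .
\]
This function is entire in $y$. It extends meromorphically in $b$, with simple poles at $0,-1,-2,\dots$, and satisfies
\begin{equation}\label{rec}
G_{b+1}'=bG_b,\qquad G_b'+yG_b=G_{b+1},\qquad G_{b+2}=yG_{b+1}+bG_b.
\end{equation}
Differentiation with these relations verifies that
\begin{equation}\label{primitive}
\int_{-\infty}^Y(y^2-2)G_b\,dy=\frac{(Y^2-1)G_{b+1}(Y)-2YG_b(Y)}{b+2}-\frac{G_{b+1}(Y)}b .
\end{equation}

\begin{lemma}\label{crude}
Let $y$ be within distance $1$ of $\R\cup\A\cup(-\A)$.
\begin{enumerate}
\item For $\sigma$ in a fixed bounded interval and $b$ at distance at least $\frac14$ from the poles,
\[
|G_b(y)|\leq Ce^{2|\tau|}\br y^{\sigma-1}.
\]
Near the negative axis, $\br y^{\sigma-1}$ may be replaced by $e^{-|y|^2/4}$. If $b$ is also bounded and $y$ is near $\A$, then $G_b(y)=y^{b-1}(1+O(1/|y|))$. The constants depend on the bounds imposed.
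\item If $\tau\geq1$ and $|\sigma|\leq\tau$, then $|G_b(y)|\leq(C\br y)^{C\tau}\tau^{\sigma/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $|r|\leq2/\br y$ we have $|\gamma(y-r)|\leq C|\gamma(y)|$. Integrating the Taylor series term by term, the range $0<r<1/\br y$ contributes $O(\br y^{-\sigma}|\gamma(y)|)$. For the rest of the integral we use the path from the proof of Lemma \ref{background} if $y$ is near $\A$, and the real axis otherwise. On these paths $|r^{i\tau}|\leq e^{\pi|\tau|/2}$. The part $|y-r|>|y|/2$ is exponentially small in $|y|$, and on the other part $|r|\asymp|y|$. This gives (1).

By (\ref{rec}), the norm of the vector $(G_{b+1},\sqrt\tau G_b)$ is multiplied by at most $C\br y\tau^{\pm1/2}$ when $b$ is replaced by $b\pm1$. Hence (2) follows from (1).
\end{proof}

For large $\tau$ we need precise asymptotics. Define
\[
u:=\tfrac12\big(y+\sqrt{y^2+4b}\big),\qquad\kappa:=u-y=b/u,\qquad S(b,y):=b\log u-\kappa^2/2 ,
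\]
with principal branches. Then $\partial_yS=\kappa$, $\partial_bS=\log u$ and $\partial_b^2S=(u^2+b)^{-1}$. We fix a small constant $c_*$ and then a large constant $\tau_0$, both before $\varepsilon$, and put
\[
\Cone:=\{b\mid\tau\geq\tau_0,\ |\sigma|\leq2c_*\tau\}.
\]

\begin{lemma}\label{LG}
Let $\tau\geq\tau_0$. We have
\[
G_b(y)=e^{S(b,y)}(u^2+b)^{-1/2}\big(1+O(1/|b|)\big)
\]
in each of the following cases:
\begin{enumerate}
\item $|\sigma|\leq3c_*\tau$, and either $|\im y|\leq1$ or $0\leq\arg y\leq40^\circ$;
\item $|\sigma|\leq\alpha+3$, $\im y\geq0$ and $d(y)\geq D-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $e^{y^2/4}G_b$ is the solution of $U''=fU$, $f:=y^2/4+b-\frac12$, which is recessive at $-\infty$. We use the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Ol}. Along a path from $-\infty$ on which $\re\int\sqrt f\,dy$ is non-decreasing, this solution equals a constant times $f^{-1/4}\exp(\int\sqrt f)(1+\epsilon)$. Here $|\epsilon|\leq e^{\mathcal V}-1$, with $\mathcal V=\int|f^{-1/4}(f^{-1/4})''||dy|$.

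Our paths first follow the real axis. If $|\im y|\leq1$, we finish with a segment of direction $\pm\pi/8$. If $0\leq\arg y\leq40^\circ$, we finish with the segment $[0,y]$. On these paths $-2^\circ\leq\arg\sqrt f\leq47^\circ$, so the monotonicity condition holds. In case (2) we leave the real axis at $d(y)$ in the direction $\pi/4$. On this last segment $\re y^2\geq(D-1)^2$, so $0\leq\arg\sqrt f\leq\pi/4$ and the condition holds again.

In all cases $|f|\asymp|y|^2+|b|$, so $\mathcal V=O(1/|b|)$. Thus $G_b$ is a constant times $e^{S(b-1/2,y)}(4f)^{-1/4}(1+O(1/|b|))$. Since $u^2+b=u\sqrt{y^2+4b}$ has modulus at least $c|b|$, Taylor's formula in $b$ brings this to the stated form. The constant is $1+O(1/|b|)$, by Stirling's formula and $G_b(y)\sim\Gamma(b)|y|^{-b}\gamma(y)$ as $y\to-\infty$.
\end{proof}

\subsubsection{The size of the exponent}
If $b=i\tau$ with $\tau>0$ and $0\leq\arg y\leq\pi/4$, then
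\begin{equation}\label{kappa}
|u|\asymp|y|+\sqrt{|b|},\qquad\pi/4\leq\arg\kappa\leq\pi/2 .
\end{equation}
For $b\in\Cone$ and $y$ within distance $K/R$ of this sector, the first relation still holds. The second holds up to an error which is as small as we wish, if $c_*$, $1/\tau_0$ and $\varepsilon$ are small. For $\re y\leq0$ near the real axis, $\re\kappa\geq|\re y|/2$.

For $\tau\geq1$ put $\Lambda(y):=\re S(i\tau,y)+\pi\tau/4$. This function vanishes on the ray $\arg y=\pi/4$. By (\ref{kappa}), its derivative with respect to $d$ at fixed $p$ is comparable to $|\kappa|$. Hence
\begin{equation}\label{Lambda}
\Lambda(y)\asymp\frac{\tau\,d(y)}{\sqrt\tau+|y|}\quad(0\leq\arg y\leq\pi/4),\qquad\Lambda(R)\asymp R\,|\kappa(i\tau,R)|\geq c\sqrt\tau .
\end{equation}
Also by (\ref{kappa}), $\Lambda$ is non-decreasing along the real axis and non-increasing along $\partial^+\A$. It decreases at a rate comparable to $|\kappa|$ while $p\leq4R$. Therefore
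\begin{equation}\label{Lambda2}
\Lambda\leq\Lambda(R)\ \text{ on }\Gamma^+,\qquad\Lambda\leq(1-c)\Lambda(R)\ \text{ on }\partial^+\A\cap\{p\geq4R\}.
\end{equation}
Moving $y$ by $K/R$ changes $\Lambda$ by $O(|\kappa|/R)$. For bounded $\sigma$ and $y$ near the sector in (\ref{kappa}),
\begin{equation}\label{eS}
|e^{S(b,y)}|\asymp(|y|+\sqrt\tau)^\sigma e^{\Lambda(y)-\pi\tau/4}.
\end{equation}

\subsection{The model symbol}
Let $w$ be admissible, with zeros $y_\pm(\zeta)$. Let $\omega$ be the value of $(1+b/u^2)^{1/2}$ at $y=(y_++y_-)/2$. Our candidate for the reciprocal of the symbol of $L_w$ is
\begin{equation}\label{n}
n(b,\zeta):=\frac{\omega}{2\pi i}\big(e^{-S(b,y_-)}-e^{-S(b,y_+)}\big).
\end{equation}
It is holomorphic in $\zeta\in\Sigma_\beta$, and in $b$ on $\Cone\cup\{|\sigma|\leq\alpha+3\}$.

\begin{lemma}\label{model}
For $|\sigma|\leq\alpha+3$,
\begin{equation}\label{nbound}
|n(b,\zeta)|\leq CR^{-\sigma-2}\br\tau^Ce^{\pi|\tau|/4}.
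\end{equation}
For these $b$, and for $b\in\Cone$,
\begin{equation}\label{slow}
n(b,\zeta')=n(b,\zeta)\exp O\big(|\zeta-\zeta'|\br b^{1/2}/R_0\big).
\end{equation}
For bounded $b$ we have $n(b,\zeta)=bR^{-b-2}(1+o(1))$ as $\varepsilon\to0$, uniformly in $\zeta$ and $w$.
\end{lemma}

\begin{proof}
By symmetry we may take $\tau\geq0$. Put $\lambda:=\kappa(b,y_0)/R$ and
\[
\Delta:=S(b,y_+)-S(b,y_-)=b\int_{y_-}^{y_+}\frac{dy}u=2\pi i\lambda\big(1+O(R^{-1})\big).
\]
Then
\begin{equation}\label{n2}
n=\frac{\omega}{2\pi i}e^{-S(b,y_+)}(e^\Delta-1).
\end{equation}
By (\ref{kappa}), either $|\Delta|\leq1$ or $\re\Delta\leq-c|\Delta|$. Hence $|e^\Delta-1|\asymp\min(1,|\lambda|)\leq C|b|R^{-2}$. Since $\Lambda(y_+)\geq0$, (\ref{eS}) gives (\ref{nbound}). The last statement also follows from (\ref{n2}).

Lemma \ref{zeros}(1) shows that $\partial_\zeta\log(\Delta/b)$ and $\partial_\zeta\log\omega$ are $O(R^{-1})$, and that $\partial_\zeta S(b,y_+)=O(\br b^{1/2}/R)$. The quantity $\Delta e^\Delta/(e^\Delta-1)$ is bounded. Thus $\partial_\zeta\log(n/b)=O(\br b^{1/2}/R)$, and (\ref{slow}) follows by integration.
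\end{proof}

\subsection{Matching the two symbols}
Let $\im\zeta\leq0$. Cut $C^+$ at the point which corresponds to $p=4R$ on $\partial^+\A$. Call the first piece $C_{\rm near}$ and the second $C_{\rm far}$. Define
\[
m(b,\zeta):=\int_{C_{\rm near}}W(y,\zeta)G_b(y)\,dy .
\]
We will work on the lines $\sigma=\sigma_\pm$, where $\sigma_+:=\frac32$ and $\sigma_-:=-\alpha-\frac12$.

\begin{prop}\label{matching}
The following estimates are uniform in $\zeta$ and in admissible $w$.
\begin{enumerate}
\item If $\sigma=\sigma_\pm$, then $|m|\leq CR^{\sigma+2}e^{2|\tau|}$.
\item On bounded subsets of these lines and of $\Cone$, we have $mn\to b/(b+2)$ as $\varepsilon\to0$.
\item On $\Cone$, we have $mn=1+O(|b|^{-1/2})$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Low frequencies.} To the left of $y_0$, write $W=(y^2-2)+(W-y^2+2)$. The first term is integrated by (\ref{primitive}). By Lemmas \ref{zeros}(3) and \ref{crude}(1), everything else contributes $O(R^{\sigma}e^{2|\tau|})$. This proves (1). For bounded $b$ it gives $m=R^{b+2}\big((b+2)^{-1}+o(1)\big)$, and (2) follows from Lemma \ref{model}.

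\textbf{High frequencies.} Let $b\in\Cone$ and $G:=G_b$. We proceed in three steps.

\textit{Step} 1: We move $C_{\rm near}$ to the corresponding part of $C_*$, followed by a segment of length $2\pi/R$ back to the endpoint. We cross the pole $y_+$. Put $g_0:=e^{S(b,y_+)}/\omega$. By Lemma \ref{zeros}(1), (\ref{rec}) and Lemma \ref{LG}, the pole contributes
\begin{equation}\label{residue}
-2\pi i\,G_{b+1}(y_+)+O(|G(y_+)|/R)=-2\pi i\,g_0\big(1+O(|b|^{-1/2})\big).
\end{equation}

\textit{Step} 2: We bound $G$ on the new contour by integrating $\partial_yS=\kappa$. On the arc, $\arg(\kappa\,dy)$ lies between $\pi/2+1/40$ and $\pi$. Hence
\[
|G(y)|\leq C|G(y_*)|e^{-c|\kappa||y-y_*|}
\]
there, and also on the final short segment.

On $[0,y_*]$ we have $\re(\kappa\,dy)\geq-c'R|dy|$, where $c'$ is as small as we wish if $c_*$, $1/\tau_0$ and $\varepsilon$ are small. Indeed, if $|b|\geq100R^2$, then $\arg\kappa\leq\pi/3$. Otherwise $|\kappa|\leq CR$, and we use (\ref{kappa}). Thus
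\[
|G(y)|\leq C|G(y_*)|e^{2c'R|y-y_*|}\ \text{ on }[0,y_*],\qquad|G(y)|\leq C|G(y_*)|e^{3c'R^2-|y|^2/5}\ \text{ to the left of }0.
\]
We take $c'$ much smaller than $\min(c_0,1)$.

\textit{Step} 3: We subtract $y^2-2$ from $W$ to the left of $y_*$. By (\ref{primitive}) and $b=u\kappa$,
\[
\int_{-\infty}^{y_*}(y^2-2)G\,dy=\frac{R\,G(y_*)}{\lambda}\big(1+O(|b|^{-1}+R^{-1})\big).
\]
By Step 2 and Lemma \ref{zeros}(3), the range $|z|>\sqrt R$ contributes $O(|G(y_*)|/R)$ to what remains. For $|z|\leq\sqrt R$, the bound $\partial_y\kappa=O(1)$ gives
\[
G(y)=G(y_*)e^{\lambda(z-2\pi i)}\big(1+O(|b|^{-1}+R^{-1})\big).
\]
Since $W_\infty$ has period $2\pi i$, the integral over the new contour is
\begin{equation}\label{newcontour}
R\,G(y_*)\Big[F(\lambda)+O\big((|b|^{-1}+R^{-1})(1+|\lambda|^{-1})\big)\Big].
\end{equation}
Here
\[
F(\lambda):=\frac1\lambda+\int_{-\infty}^0(W_\infty-1)e^{\lambda z}dz+\int_0^{e^{i\phi}\infty}W_\infty e^{\lambda z}dz,
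\]
and $\phi$ is the initial direction of $\partial^+\A$. For $0<\lambda<1$, this is the beta integral
\[
F(\lambda)=\int_\R W_\infty e^{\lambda z}dz=\frac{\pi(1+\lambda)}{\sin\pi\lambda}.
\]
The formula extends to our values of $\lambda$ by analytic continuation.

Now $R(1+\lambda)=u(b,y_*)+O(R^{-1})$, $y_*-y_+=i\pi/R+O(R^{-2})$, and $\im\lambda\geq c|\lambda|$. Adding (\ref{residue}) and (\ref{newcontour}), we get
\[
m=g_0\Big[\frac{\pi e^{i\pi\lambda}}{\sin\pi\lambda}-2\pi i+O\big((|b|^{-1/2}+R^{-1}e^{-c|\lambda|})(1+|\lambda|^{-1})\big)\Big].
\]
The first two terms in the bracket add up to $2\pi i/(e^{2\pi i\lambda}-1)$. By (\ref{n2}), $n=(e^\Delta-1)/(2\pi ig_0)$. Therefore
\[
mn=1+O\big(|b|^{-1/2}+R^{-1}e^{-c|\lambda|}\big).
\]
Finally $|b|\asymp R^2|\lambda|(1+|\lambda|)$, so the second error is bounded by a constant times the first.
\end{proof}

\section{The Linearized Problem: constructing a right inverse}\label{inverse}

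\subsection{The approximate inverse}
Put
\[
P(b):=(b-2)^{-\alpha-1}\prod_{k=0}^\alpha(b+k).
\]
This factor cancels the poles of $G_b$ in $\sigma_-\leq\sigma\leq\sigma_+$, and $P=1+O(1/|b|)$ at infinity. For $w$ admissible on $\Sigma_\beta$ and $g\in\HH_\beta$, define
\begin{equation}\label{Bdef}
\hat g(b):=P(b)\int_\R e^{-b\zeta'}n(b,\zeta')g(\zeta')\,d\zeta',\qquad B_wg:=\frac1{2\pi i}\int_{\sigma=1/2}e^{b\zeta}G_b(y)\hat g(b)\,db .
\end{equation}
The first integral may be moved to any horizontal line in $\Sigma_\beta$. By (\ref{nbound}),
\[
|\hat g(b)|\leq C_\varepsilon|g|_\beta\br\tau^Ce^{-(\beta-\pi/4)|\tau|}\qquad(-\alpha-\tfrac14\leq\sigma\leq\tfrac54).
\]
Rotating the ray in the definition of $G_b$ gives $G_b(y)=O_\delta(e^{-(\pi/4-\delta)|\tau|})$ on $\sigma=\frac12$, locally uniformly in $y$, for each $\delta>0$. Hence $B_wg$ is a holomorphic solution of (\ref{FP}) on $\C\times\Sigma_\beta$.

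For real $\zeta$, it equals $w_\nu$ for $\nu=\mathbf 1_{x>0}\varphi(\log x)dx/x$, where $\varphi(\xi):=\frac1{2\pi i}\int e^{b\xi}\hat g(b)db$. Moving the line of integration, we find
\begin{equation}\label{phi}
|\varphi|+|\varphi'|\leq C_\varepsilon|g|_\beta Q_2,\qquad\int_\R e^{k\xi}\varphi\,d\xi=\hat g(-k)=0\quad(k=0,\dots,\alpha).
\end{equation}

\subsubsection{A kernel representation}
Given $\xi_*\in\R$, split $g=g_++g_-$, where
\[
g_\pm(\zeta'):=\tfrac12\erfc\big(\pm(\xi_*-\zeta')\big)g(\zeta').
\]
Writing $\xi':=\re\zeta'$, we have
\begin{equation}\label{split}
e^{\sigma_\pm(\xi_*-\xi')}|g_\pm(\zeta')|\leq C|g|_\beta Q_3(\xi_*)e^{-|\xi_*-\xi'|/8}.
\end{equation}
In $B_wg_\pm$ we can therefore move the $b$-integral to the line $\sigma=\sigma_\pm$. We cut this line at $\tau=\tau_0$ and use a different $\zeta'$-line for each half. For $\im\zeta\leq0$ and $0<\delta<\beta+\im\zeta$, we obtain
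\begin{equation}\label{kernelrep}
2\pi i\,(B_wg_\pm)^{(j)}=\int_{\im\zeta'=4}k_{\rm low}\,g_\pm\,d\zeta'+\int_{\im\zeta'=\im\zeta-\delta}k_{\rm high}\,g_\pm\,d\zeta'.
\end{equation}
Here $k_{\rm low}$ and $k_{\rm high}$ are the integrals of
\begin{equation}\label{integrand}
e^{b(\zeta-\zeta')}P(b)\,G_b^{(j)}(y)\,n(b,\zeta')\,db
\end{equation}
over $\tau\leq\tau_0$ and $\tau\geq\tau_0$, respectively. To \textit{tilt} the second path means to replace it by the ray
\[
b=\sigma_\pm+i\tau-c_*(\tau-\tau_0)\operatorname{sgn}(\xi-\xi'),\qquad\tau\geq\tau_0 .
\]
This ray lies in $\Cone$, and on it
\begin{equation}\label{tilt}
|e^{b(\zeta-\zeta')}|\leq e^{\sigma_\pm(\xi-\xi')}e^{-c_*(\tau-\tau_0)|\zeta-\zeta'|}.
\end{equation}

\begin{lemma}\label{kernel}
Let $\im\zeta\leq0$, $j\leq2$, $\sigma=\sigma_\pm$, and let $y$ be within distance $K/R$ of $\Gamma^+$. Put $R':=R(\xi')$, $\xi_y:=\xi+\log\br y$ and
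\[
H:=\br y^{-1-j}e^{\sigma(\xi_y-\xi')}\br{\xi_y-\xi'}^CR'^{-\sigma}.
\]
Then $|k_{\rm low}|\leq CH$ and $|k_{\rm high}|\leq Ce^{C/\delta}H$. If $y\in C_{\rm far}$, then $|k_{\rm high}|\leq CH$ uniformly in $\delta$.
\end{lemma}

\begin{proof}
By (\ref{rec}), $G_b^{(j)}$ is a polynomial in $b$ times $G_{b-j}$. In $k_{\rm low}$ we have $|e^{b(\zeta-\zeta')}|\leq Ce^{\sigma(\xi-\xi')-4|\tau|}$. The bound then follows from Lemma \ref{crude}(1) and (\ref{nbound}), since $2+\pi/4<4$.

For $k_{\rm high}$ we use Lemma \ref{LG}, (\ref{eS}) and (\ref{n2}). On the vertical path they bound (\ref{integrand}) by
\[
CH\tau^C\exp\big(-\delta\tau+\Lambda(y)-\Lambda(y_+(\zeta'))\big).
\]
If $\re y\leq0$, the same bound holds with $C\sqrt\tau$ in place of $\Lambda(y)$, because $G_b$ has Gaussian decay to the left of $0$. Note that $\Lambda(y_+(\zeta'))=\Lambda(R')(1+O(R'^{-2}))$.

An exponent $\Lambda(y)-\Lambda(y_+(\zeta'))\leq C\sqrt\tau$ gives the bound $Ce^{C/\delta}H$. An exponent at most $-c\sqrt\tau$ gives $CH$. We distinguish three cases.

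\textbf{Case 1:} $|\xi-\xi'|\leq R$. By (\ref{Lip}) we have $|R-R'|\leq C$, so $\Lambda(R')=\Lambda(R)+O(|\kappa(i\tau,R)|)$. By (\ref{Lambda}) and (\ref{Lambda2}), the exponent is at most $C\sqrt\tau$. On $C_{\rm far}$ it is at most $-c\Lambda(R)\leq-c\sqrt\tau$.

\textbf{Case 2:} $|y|\geq(R+R')^4$. If $\re y\leq0$, the exponent is at most $C\sqrt\tau$. Otherwise $d(y)\leq D+1$, and (\ref{Lambda}) gives $\Lambda(y)\leq C\Lambda(R')/R'$. The exponent is then at most $-c\sqrt\tau$.

\textbf{Case 3:} $\ell:=|\xi-\xi'|>R$ and $|y|<(R+R')^4$. Now $R$, $R'$ and $\br y$ are all at most $\ell^C$. On $\Cone$, (\ref{n2}) gives $|n(b,\zeta')|\leq(CR')^{C\tau}\tau^{-\re b/2}$. With Lemma \ref{crude}(2), this shows that $|PG_b^{(j)}n|\leq\ell^{C\tau}$.

Since $\ell\geq R_0$ is large, (\ref{integrand}) decays exponentially on the tilted ray by (\ref{tilt}). It also decays exponentially on the vertical ray, and it has exponential type between the two. By the Phragm\'en--Lindel\"of theorem we may tilt the path. We obtain $|k_{\rm high}|\leq Ce^{\sigma(\xi-\xi')}\ell^{C\tau_0}$. As $|\xi_y-\xi'|\asymp\ell$, this is at most $CH$ when the exponent $C$ in $H$ is large enough.
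\end{proof}

\begin{prop}\label{loss}
For $5\leq\beta-\delta<\beta\leq6$, we have $\|B_wg\|_{\beta-\delta}\leq C_\varepsilon e^{C/\delta}|g|_\beta$.
\end{prop}

\begin{proof}
For $\im\zeta<0$, take $\xi_*=\xi_y$ and combine (\ref{split}), (\ref{kernelrep}) and Lemma \ref{kernel}. This gives
\[
\br y^{1+j}|(B_wg)^{(j)}|\leq Ce^{C/\delta}|g|_\beta R(\xi_y)^CQ_3(\xi_y)\leq C_\varepsilon e^{C/\delta}|g|_\beta Q_2(\xi_y).
\]
The case $\im\zeta>0$ is the mirror image. For real $\zeta$ we use the line $\im\zeta'=-4$ for $k_{\rm high}$. The estimate given for $k_{\rm low}$ then applies to both kernels, for all $y$ near $\R\cup\A$.
\end{proof}

\subsection{Comparison with a constant coefficient operator}
For $g\in\HH_\beta$ let $g^\flat(b):=\int_\R e^{-b\zeta}g\,d\zeta$. Define
\[
Ag(\zeta):=\frac1{2\pi i}\int_{\sigma=1/2}e^{b\zeta}\,\frac{bP(b)}{b+2}\,g^\flat(b)\,db .
\]
The point of the next result is that no width of the strip is lost.

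\begin{prop}\label{parametrix}
As $\varepsilon\to0$, we have $|L_wB_wg-Ag|_\beta\leq o(1)|g|_\beta$, uniformly in $\beta$ and in admissible $w$.
\end{prop}

\begin{proof}
By Proposition \ref{loss}, whose proof applies to every $\delta\in(0,1]$, the function $L_wB_wg$ is holomorphic on $\Sigma_\beta$. It suffices to estimate it at a point with $\im\zeta<0$. We split $g$ at $\xi_*=\xi$, and write $\sigma=\sigma_\pm$. By (\ref{Lip}), $(R/R')^{\pm1}\leq C\br{\xi-\xi'}$.

\textbf{The far part.} On $C_{\rm far}$, Lemma \ref{kernel} and (\ref{split}) give
\[
|B_wg_\pm|\leq C|g|_\beta Q_3(\xi)R^{-\sigma}|y|^{\sigma-1}(\log|y|)^C .
\]
There $W=O(|y|^{-2})$. Since $\sigma<2$, the contribution to $L_wB_wg$ is $O(R^{-1}|g|_\beta Q_3(\xi))$.

\textbf{The near part.} The difference $\int_{C_{\rm near}}WB_wg_\pm\,dy-Ag_\pm$ has a representation of the form (\ref{kernelrep}), with $\delta\leq1$. The integrand is now $e^{b(\zeta-\zeta')}a\,db$, where
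\[
a:=P(b)\Big(m(b,\zeta)n(b,\zeta')-\frac b{b+2}\Big).
\]
By Proposition \ref{matching}(2) and (\ref{slow}), $a\to0$ as $\varepsilon\to0$, uniformly when $b$ and $\zeta-\zeta'$ are bounded. It remains to find an integrable majorant which is independent of $\varepsilon$, $w$ and $\zeta$.

For $\tau\leq\tau_0$, Proposition \ref{matching}(1) and (\ref{nbound}) give $|a|\leq Ce^{3|\tau|}\br{\xi-\xi'}^C$. By (\ref{split}), the full integrand, divided by $|g|_\beta Q_3(\xi)$, is at most
\[
Ce^{-|\tau|}e^{-|\xi-\xi'|/16}.
\]
For $b\in\Cone$, put $\ell:=|\zeta-\zeta'|$. Proposition \ref{matching}(3) and (\ref{slow}) give
\[
|a|\leq C\big(\tau^{-1/2}+\ell\tau^{1/2}\big)\exp\big(C\ell\tau^{1/2}/R_0\big).
\]
This bound allows us to tilt the path. When $R_0$ is large, (\ref{tilt}) and (\ref{split}) show that the full integrand, divided by $|g|_\beta Q_3(\xi)$, is at most
\[
C\tau^{-1/2}\exp\Big(-\frac{c_*}4(\tau-\tau_0)|\xi-\xi'|-\frac{|\xi-\xi'|}{16}\Big).
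\]
Its integral over $\xi'$ is $O(\tau^{-3/2})$, which is integrable over $\tau\geq\tau_0$. This completes the proof.
\end{proof}

Let $V$ be the span of the functions $\zeta^ke^{-\zeta^2}$, $0\leq k\leq\alpha$. The symbol of $A$ has the form
\[
\frac{bP(b)}{b+2}=\prod_{i=0}^\alpha\frac{b-b_i}{b-2},\qquad b_i\in\{0,-1,\dots,-\alpha\}.
\]
The transforms of the elements of $V$ are the functions $e^{b^2/4}$ times a polynomial of degree at most $\alpha$. Hence, for $f\in\HH_\beta$, there is a unique $\Pi f\in V$ such that $(f-\Pi f)^\flat$ vanishes at the points $b_i$, counted with multiplicity. The map $\Pi$ is a bounded projection and does not depend on $\beta$.

\begin{theo}\label{rightinverse}
Let $\varepsilon$ be sufficiently small. For every $w$ admissible on $\Sigma_\beta$ there is an operator $I_w$ on $\HH_\beta$, of norm at most $C$, such that
\[
(1-\Pi)L_wB_wI_wf=(1-\Pi)f,\qquad|L_wB_wI_wf|_\beta\leq C|f|_\beta .
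\]
\end{theo}

\begin{proof}
If $f^\flat(b_i)=0$, then
\[
(\partial-b_i)^{-1}f:=\int_{-\infty}^\zeta e^{b_i(\zeta-\zeta')}f\,d\zeta'=-\int_\zeta^{+\infty}e^{b_i(\zeta-\zeta')}f\,d\zeta'.
\]
Use the first formula for $\xi\leq0$ and the second for $\xi\geq0$. Since $-\alpha-\frac38<b_i<\frac{11}8$, the result has norm at most $C|f|_\beta$. Its transform is $f^\flat/(b-b_i)$. Thus
\[
A^+:=\prod_{i}\big(1+(b_i-2)(\partial-b_i)^{-1}\big)(1-\Pi)
\]
is bounded on $\HH_\beta$, and $AA^+=1-\Pi$. By Proposition \ref{parametrix}, $L_wB_wA^+=1-\Pi+E_w$ with $\|E_w\|\leq\frac12$. Put $I_w:=A^+(1+E_w)^{-1}$. Then $L_wB_wI_w=1-\Pi(1+E_w)^{-1}$, which proves both claims.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Proof of Theorem \ref{compensation} (Compensation)}
We fix $\varepsilon$ as in Theorem \ref{rightinverse}. Constants may now depend on $\varepsilon$.

\textit{Step} 1: \textit{The initial error.} For $h\in\B$, the measure $\mathbf 1_{x<0}h(\log|x|)dx/|x|$ gives the solution
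\[
v_h=\frac1{2\pi i}\int e^{b\zeta}G_b(-y)h^\flat(b)\,db .
\]
For $-\alpha-\frac7{16}\leq\sigma\leq\frac{23}{16}$ we have $|h^\flat(b)|\leq C\|h\|e^{-9|\tau|}$, and $h^\flat$ vanishes at the poles of $G_b$ in this strip. We apply Lemma \ref{crude}(1) on the two edges of the strip. On $\D_6$ this gives
\[
\br y^{1+j}|v_h^{(j)}|\leq C\|h\|\,Q_{7/2}(\zeta+\log\br y).
\]
In particular $\|v_h\|_6\leq C\|h\|$. By Lemma \ref{zeros}(3), $|L_{w_0}v_h|\leq C\|h\|R^CQ_{7/2}\leq C\|h\|Q_3$. Together with Lemma \ref{quadratic}, this shows that, for small $h$,
\[
\big|\J[w_0+v_h]-\J[w_0]\big|_6\leq C\|h\|.
\]

\textit{Step} 2: \textit{The iteration.} Put $\beta_k:=5+1/(k+1)$ and $w^{[0]}:=w_0+v_h$. Suppose that $w=w^{[k]}$ is admissible on $\Sigma_{\beta_k}$ and that $\J[w]-\J[w_0]\in\HH_{\beta_k}$. Define
\[
e_k:=(1-\Pi)\big(\J[w]-\J[w_0]\big),\qquad v_k:=B_wI_we_k,\qquad w^{[k+1]}:=w+v_k .
\]
By Proposition \ref{loss},
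\[
\|v_k\|_{\beta_{k+1}}\leq e^{C(k+1)^2}|e_k|_{\beta_k}.
\]
If $w^{[k+1]}$ is admissible, Theorem \ref{rightinverse} and Lemma \ref{quadratic} show that $\J[w^{[k+1]}]-\J[w_0]\in\HH_{\beta_{k+1}}$. They also give
\[
e_{k+1}=(1-\Pi)\big(\J[w+v_k]-\J[w]+L_wv_k\big),\qquad|e_{k+1}|_{\beta_{k+1}}\leq e^{C(k+1)^2}|e_k|_{\beta_k}^2 .
\]
The series $\sum(k+1)^22^{-k}$ converges. By induction, $|e_k|_{\beta_k}\leq(C\|h\|)^{2^k}$, and for small $h$ we have $\|v_h\|_6+\sum_k\|v_k\|_{\beta_{k+1}}\leq C\|h\|\leq\rho$. So all the iterates are admissible, and they converge to a solution $w^{[\infty]}$ which is admissible on $\Sigma_5$.

The increments of $\J[w^{[k]}]$ have norm at most $e^{C(k+1)^2}|e_k|_{\beta_k}$ in $\HH_5$, so they are summable. Passing to the limit in the contour integrals by dominated convergence, we obtain
\begin{equation}\label{Theta}
\Theta(h):=\J[w^{[\infty]}]-\J[w_0]\in V .
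\end{equation}
By (\ref{phi}), $w^{[\infty]}=w_{\nu(h,\varphi_h)}$ for real $\zeta$, where
\begin{equation}\label{phih}
|\varphi_h|+|\varphi_h'|\leq C\|h\|Q_2,\qquad\int e^{k\xi}\varphi_h\,d\xi=0\quad(k=0,\dots,\alpha).
\end{equation}

\textit{Step} 3: \textit{Dependence on $h$.} The contours depend only on $w_0$, and the simple zeros $y_\pm$ depend holomorphically on $w$. Each step of the construction therefore preserves pointwise holomorphic dependence on $h$, with uniform bounds. A bounded, pointwise holomorphic map into a space with a weighted supremum norm is holomorphic. Since the iteration converges uniformly, $\varphi_h$ and $\Theta(h)$ are holomorphic on a ball in $\B$.

If $w$ is real for real $(y,\zeta)$, then $y_+(\bar\zeta)=\overline{y_-(\zeta)}$. By (\ref{n}), $n(\bar b,\bar\zeta)=\overline{n(b,\zeta)}$. Hence $B_w$, $L_w$, $\Pi$ and $I_w$ preserve reality. For $h\in\B_\R$, the function $\varphi_h$ is thus real, and $\Theta(h)$ lies in the real form $\R^{\alpha+1}$ of $V$.

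\textit{Step} 4: \textit{Positivity and unimodality.} On each half-line, the density of $\nu(0,0)$ is a positive multiple of $q(x):=(1+|x|^{1/10})^{-10(\alpha+1)}$, and
\[
-xq'(x)\asymp q(x)\min(1,|x|^{1/10}).
\]
By (\ref{phih}) and Cauchy's inequality for $h$, the perturbation $\psi$ of the density satisfies
\begin{equation}\label{psi}
|\psi|+|x\psi'|\leq C\|h\|\,q(x)\min(|x|^{1/4},|x|^{-1/4}).
\end{equation}
For small $h$, the density is therefore positive, increasing on $x<0$ and decreasing on $x>0$. So the measure is unimodal, with an atom at its mode.

The statement about moments follows from (\ref{phih}) and the definition of $\B$. The statements about the MMSE follow from (\ref{brown}) and (\ref{Theta}), because $\J[w^{[\infty]}]$ is holomorphic on $\Sigma_5$.\qed

\subsection{Proof of Theorem \ref{main} (Deformations with constant MMSE)}
Choose a point of the ball in $\B_\R$ at which the rank of $d\Theta$ is maximal. The rank is constant nearby. The level set of $\Theta$ through this point is then, locally, a real-analytic submanifold of codimension at most $\alpha+1$. We parametrize it by a ball $U$ in an infinite-dimensional Banach space.

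By Theorem \ref{compensation}, the normalized measures $\mu_h$, $h\in U$, have the same mean, the same variance and the same real-analytic MMSE. They are pairwise distinct, since they differ on $x<0$. By (\ref{psi}), their densities are asymptotic to $2c|x|^{-\alpha-1}$ at $-\infty$ and to $c|x|^{-\alpha-1}$ at $+\infty$, with $c>0$ independent of $h$.

Convolve all the $\mu_h$ with one centered Gaussian of variance $a^2$, and apply the common increasing affine map which makes the mean $0$ and the variance $1$. Let $f_h$ be the resulting densities. They are positive and real-analytic, and they have the required tails. They are unimodal, because the convolution of a unimodal law with a log-concave density is unimodal \cite{Ib}. As $a\to\infty$ they tend to $\gamma$ in $L^1$, uniformly in $h$.

These operations shift and rescale the time in the heat flow. By (\ref{brown}), the MMSE functions remain equal and real-analytic. The $f_h$ are distinct, since Gaussian convolution is injective. No two are translates, since all are centered. None is a reflection of another, since in each the left tail is asymptotically twice the right tail.\qed

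\subsection{Proof of Proposition \ref{rigid}}
Let $K_n$ denote the cumulants of a law with finite moments of all orders. Ledoux showed that, for $n\geq2$, the derivative of order $n-1$ of the MMSE at $s=0$ equals, up to a universal sign,
\[
K_n^2+P_n(K_2,\dots,K_{n-1}),
\]
where $P_n$ is a universal polynomial \cite{Led}; see also \cite[Section 2.2]{MPS}. By induction, each cumulant, and hence each moment, takes only finitely many values along the path.

In particular, all even moments are bounded along the path. By uniform integrability, every moment is then continuous, and so it is constant. If one of the laws is determined by its moments, they all coincide.\qed

\end{document}
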